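# Large kernels for polynomial compositions of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behajaina, König and Neftin proved that the kernel of $\operatorname{Mon}(g\circ h)\to\operatorname{Mon}(g)$ is large for indecomposable polynomials $g,h$, apart from explicit exceptions. We remove the hypothesis that $g$ is indecomposable. When $h$ is not a power map we give a necessary and sufficient condition, which involves a new infinite family of obstructions. When $h$ is a power map we give lower bounds linear in $\deg g$. We also prove that the profinite iterated monodromy group of a polynomial has positive Hausdorff dimension unless the polynomial is conjugate to $X^d$ or $\pm T_d$.

## 1. Introduction

We work over $\mathbb C$. The results transfer to geometric monodromy groups over any field of characteristic $0$. Let $\operatorname{Mon}(f)$ be the Galois group of $f(X)-t$ over $\mathbb C(t)$. Write $f\sim g$ if $f=\mu\circ g\circ\mu'$ with $\mu,\mu'$ linear. A *power map* is a polynomial $\sim X^p$ with $p$ prime. The Chebyshev polynomials are defined by $T_n(z+1/z)=z^n+z^{-n}$.

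For $g$ of degree $n$ and $h$ indecomposable, put
$$\Gamma(g,h)=\ker\big(\operatorname{Mon}(g\circ h)\to\operatorname{Mon}(g)\big)\le \operatorname{Mon}(h)^n .$$
Call this kernel *full* if it contains $\operatorname{soc}(\operatorname{Mon}h)^n$. Following [BKN], call it *large* if it is full, or if the socle is $C_p$ and the kernel contains a subgroup $C_p^{n-1}$.

### Previous results

**Theorem 0** ([BKN, Theorem 1.2]). *If $b,h$ are indecomposable, then $\Gamma(b,h)$ is large unless one of the following holds.*

1. *$b\circ h\sim X^{p^2}$ with $p$ prime, or $b\circ h\sim T_{p^2}$ with $p$ an odd prime.*
2. *$b\circ h$ has a Ritt move (see §2).*
3. *$\operatorname{Mon}(b\circ h)$ is in the finite list [BKN, Table 1]. Here $h\sim X^2$ or $X^3$, except for one group, $39T248=(3^{10}\rtimes2)\rtimes \mathrm{PSL}_3(3)$, for which $h\sim T_3$.*

We call these pairs *exceptional*. We have dropped $T_4$ from the list, since its kernel is full.

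For longer compositions, fullness is known for nonsolvable factors [KNR] and for compositions of polynomials $\sim T_p$, $p$ odd [BKN, Theorem 6.1]. The papers [BKN2, Kö] bound the kernels of long solvable compositions from below, in order to show that they are not nearly diagonal.

Positive Hausdorff dimension is known for particular families of polynomials: quadratic [Pi], unicritical [AH, Ra], nonsolvable [KNR], and dihedral of prime degree [BKN, Theorem 1.3]. See also [HLW] for cubics and [FT] for wandering critical points.

### New results

A *right factor* of $g$ is a polynomial $b$ with $g=u\circ b$, where $u$ may be linear. If $h\sim T_p$, we absorb linear polynomials and assume $h=T_p$.

**Theorem A.** *Let $g$ be any polynomial of degree at least $2$, and let $h$ be indecomposable and not a power map. Then $\Gamma(g,h)$ is full if and only if $g$ has no indecomposable right factor $b$ satisfying one of:*

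- **(R)** *$b\circ h$ has a Ritt move, or $b\circ h\sim T_{p^2}$;*
- **(P)** *$h=T_p$ and $b=c+(X^2-4)w(X)^2$ for some $c\in\mathbb C$, $w\in\mathbb C[X]$;*
- **(S)** *$h=T_3$ and $\operatorname{Mon}(b\circ h)=39T248$.*

*If $g$ is decomposable, then $\Gamma(g,h)$ is large if and only if it is full.*

Theorem 0 does not detect (P). For example, take $b=(X^2-4)(X-1)^2$ and any quadratic $u$. Neither $(u,b)$ nor $(b,T_p)$ is exceptional, but $\Gamma(u\circ b,T_p)$ is not large.

Call a pair $(b,h)$ of indecomposables *ordinary* if it is not exceptional, does not satisfy (P), and is not a pair with $\operatorname{Mon}(b)=M_{11}$ and $h\sim T_3$. Let $\operatorname{Aug}(\mathbb F_p^m)$ be the space of vectors with coordinate sum $0$.

**Theorem B.** *Let $f_1,\dots,f_r$ ($r\ge2$) be indecomposable, with $f_r=X^p+a$. Assume that all pairs $(f_i,f_{i+1})$ are ordinary and that no three consecutive factors compose to a polynomial $\sim T_8$. Put $g=f_1\circ\dots\circ f_{r-1}$, $n=\deg g$, $m=\deg f_{r-1}$ and $\Gamma=\Gamma(g,f_r)\le\mathbb F_p^n$.*

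1. *If $f_{r-1}\not\sim X^p$, then $\Gamma\supseteq\operatorname{Aug}(\mathbb F_p^m)^{n/m}$. Equality can occur.*
2. *In all cases $\dim\Gamma\ge n/32$.*
3. *Suppose $p\ge5$ and no $f_i$ with $i<r$ is $\sim X^p$ or $\sim T_p$. Put $a_{r-1}=a$ and $a_{i-1}=f_i(a_i)$. Then $\Gamma=\mathbb F_p^n$ if and only if no $f_i\circ(X^p+a_i)$ with $i<r$ has a Ritt move.*

For $r=2$, part 1 is the largeness conclusion of Theorem 0. Part 3 shows that for power maps an obstruction can lie arbitrarily far to the left. We do not classify the large kernels for power maps in general.

Write $f^n$ for the $n$-th iterate of $f$.

**Theorem C.** *Let $\deg f=d\ge2$. Then $\liminf_n d^{-n}\log|\operatorname{Mon}(f^n)|>0$ if and only if $f$ is not linearly conjugate to $X^d$ or $\pm T_d$.*

The inequality says exactly that $\varprojlim\operatorname{Mon}(f^n)$ has positive Hausdorff dimension in the automorphism group of the $d$-ary tree.

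The main new tool is Theorem D in §5: irreducibility of certain induced representations can be tested on indecomposable right factors. The rank counts we use go back to Scott [Sc], the commutator arguments follow [BKN, §3.3], and Proposition 4 is essentially contained in [KNR]. We use Theorem 0 as an input and need no further computer calculation.

## 2. Background

**Müller's classification** [Mü]. An indecomposable polynomial is $\sim X^p$ or $\sim T_p$, or its group is $S_4$, $A_m$ or $S_m$ ($m\ge5$), or its group is one of
$$\mathrm{PGL}_2(5),\ \mathrm{PSL}_3(2),\ \mathrm{PGL}_2(7),\ \mathrm{P\Gamma L}_2(8),\ \mathrm{P\Gamma L}_2(9),\ \mathrm{PSL}_2(11),$$
$$M_{11},\ \mathrm{PSL}_3(3),\ \mathrm{PSL}_4(2),\ \mathrm{P\Gamma L}_3(4),\ M_{23},\ \mathrm{PSL}_5(2),$$
of degrees $6,7,8,9,10,11,11,13,15,21,23,31$ respectively.

**Ritt theory** ([ZM], [BKN, §§3.1, 3.4]). A *Ritt move* is an identity $b\circ h=h'\circ b'$ of indecomposables with $\deg b=\deg b'$ coprime to $\deg h$. Up to linear polynomials and exchanging the sides, it is
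$$T_q\circ T_p=T_p\circ T_q\quad\text{or}\quad X^q\circ X^sw(X^q)=X^sw(X)^q\circ X^q .$$
In a Ritt move, $\operatorname{Mon}(h')\cong\operatorname{Mon}(h)$, and $\operatorname{Mon}(b\circ h)$ embeds in $\operatorname{Mon}(b)\times\operatorname{Mon}(h)$. A decomposition into indecomposables in which no adjacent pair has a Ritt move is unique up to linear polynomials.

**Fundamental groups.** Fix a finite set $\Sigma\subset\mathbb C$ containing the critical values of the composition under study. Let $G=\pi_1(\mathbb C\setminus\Sigma)$, and let $\sigma\in G$ be a loop around $\infty$. A subgroup $T$ of finite index defines a branched cover $Y_T\to\mathbb C$ by a smooth affine curve.

A polynomial $g$ corresponds to a subgroup $H$ with $Y_H=\mathbb C$ and $G=H\langle\sigma\rangle$. The subgroups $H\le K\le G$ correspond to the decompositions $g=u\circ b$, with $\deg b=[K:H]$. Minimal overgroups of $H$ correspond to indecomposable right factors. The fibres of $b$ on the roots of $g(X)-t$ are the *$b$-blocks*.

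Each such $K$ is again the fundamental group of a punctured plane. Its loop at infinity is $\sigma_K=\sigma^{[G:K]}$, which lies in the normal core of $K$. We have $K=H\langle\sigma_K\rangle$, so distinct maximal subgroups of $G$ containing $H$ have coprime indices.

If $b=X^e$, the permutations $x\mapsto\zeta x$ ($\zeta^e=1$) of the roots commute with $\operatorname{Mon}(g)$. They are therefore powers of the full cycle $\sigma$. Hence:

> **(Z)** If $b=X^e$, then the image of $\sigma_K$ is central in $\operatorname{Mon}(g)$.

**Euler characteristic.** For a finite-dimensional $T$-module $V$ put
$$\chi(V)=\chi(Y_T)\dim V-\sum_{y\in Y_T}\operatorname{rank}(\gamma_y-1\mid V),$$
where $\gamma_y$ is a small loop around $y$. If $Y^\circ$ is $Y_T$ with the points over $\Sigma$ removed, this equals $\chi(Y^\circ)\dim V+\sum_{y\notin Y^\circ}\dim V^{\gamma_y}$. By Mackey's formula, $\chi$ is therefore invariant under induction. It is also invariant under duality, and $\chi(V)\le\chi(V')+\chi(V/V')$ for every submodule $V'$.

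Suppose that $Y_K=\mathbb C$ and $V^K=0$. The map $V\to\bigoplus_y(\gamma_y-1)V$, taken over the standard generators of $K$, is injective. Thus $\chi(V)\le0$, and the map is bijective if $\chi(V)=0$. This gives:

> **(F)** Suppose $V^K=0$ and $\chi(V)=0$. If $K$ acts affinely with linear part $V$, and each $\gamma_y$ has a fixed point, then $K$ has a fixed point.

## 3. Two lemmas on induced modules

In this section, modules are finite-dimensional over an algebraically closed field $F$ of any characteristic, and $H\le K\le G$.

Call a $K$-module *regular* if every eigenspace of $\sigma_K$ has dimension at most $1$. Equivalently, it is cyclic as an $F[\sigma_K]$-module. Induction between subgroups containing $H$ preserves regularity. In a $\sigma_K$-stable direct sum decomposition of a regular module, the summands have disjoint $\sigma_K$-spectra.

Let $V$ be an irreducible regular $K$-module, and let $N$ be the core of $K$ in $G$. For $x\in G$, the summand $V_x=x\otimes V$ of $\operatorname{Ind}_K^GV$ is an $N$-module. Put
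$$I(V)=\{x\in G: V_x\cong V\text{ as $N$-modules}\}.$$
This is a subgroup containing $K$.

**Lemma 1.**

1. *Any two $V_x$ are isomorphic or have no common constituent.*
2. *Every submodule of $\operatorname{Ind}_K^GV$ has dimension divisible by $\dim V$.*
3. *If $I(V)=K$, then $\operatorname{Ind}_K^GV$ is irreducible.*

*Proof.* By Clifford's theorem, $V|_N=\bigoplus S_i$, where the $S_i$ are irreducible and $K$-conjugate. Their $\sigma_K$-spectra are disjoint. Conjugation by $\sigma$ preserves spectra, so the $\langle\sigma\rangle$-orbits of the isomorphism classes of the $S_i$ are disjoint.

If the $i$-th orbit has length $d_i$, then $S_i$ has multiplicity $[G:K]/d_i$ in $\operatorname{Ind}V$. Conjugate modules have equal multiplicities, so all $d_i$ equal one number $d$. Thus $V_{\sigma^j}\cong V$ if $d\mid j$, and otherwise the two have no common constituent. This proves (1).

A submodule contains all these constituents with the same multiplicity, which gives (2). If $I(V)=K$, a submodule is the sum of its intersections with the $V_x$, which gives (3). ∎

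**Lemma 2.** *Suppose $K\ne G$, $I(V)=G$ and $\chi(V)\ge-1$. Let $N'\trianglelefteq G$ with $\sigma_K\in N'\le K$, and suppose $V|_{N'}$ is reducible. Then $\chi(V)=0$, $\dim V=2$, and $\sigma_K$ has distinct eigenvalues. Moreover, there is a subgroup $T\ni\sigma$ of index $2$ in $G$ such that $Y_{K\cap T}\to Y_T$ is an unramified cover $\mathbb C^*\to\mathbb C^*$, and $V$ is induced from a character of $\pi_1(Y_{K\cap T})$.*

*Proof.* Write $V|_{N'}=S_1\oplus\dots\oplus S_k$ with $k\ge2$ and the $S_i$ irreducible. Their spectra are disjoint. Since $I(V)=G$, the group $G$ permutes their classes, with $K$ acting transitively and $\sigma$ trivially.

Let $T$ be the stabilizer of the class of $S=S_1$, and put $Y=Y_{K\cap T}$. Then $V=\operatorname{Ind}_{K\cap T}^KS$. Both $Y$ and $Y_T$ have $k$ points at infinity, and $Y\to Y_T$ has degree $\ell=[G:K]\ge2$. By Riemann–Hurwitz,
$$-1\le\chi(V)=\chi(S)\le\chi(Y)\dim S,\qquad \chi(Y)\le \ell\,\chi(Y_T)\le \ell(2-k).$$
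So $\chi(Y_T)=0$ and $k=2$. Then $\chi(Y)$ is even, hence zero. Thus $Y\to Y_T$ is an unramified cover $\mathbb C^*\to\mathbb C^*$. Its deck group is generated by $\sigma$ and acts freely.

The group $K\cap T$ is normalized by $K$ and by $\sigma$, so it lies in $N$. Comparing spectra shows that the $(K\cap T)$-module $S$ is $\sigma$-stable. Hence $\ell$ divides
$$\sum_y\operatorname{rank}(\gamma_y-1\mid S)=-\chi(V)\le1.$$
The sum is therefore zero. So $S$ is an irreducible representation of $\pi_1(Y)=\mathbb Z$, and has dimension $1$. ∎

## 4. Quartic and nonsolvable inner factors

Let $H$ correspond to $g$, and put $\Gamma=\Gamma(g,h)$ and $n=\deg g$. The element $\sigma_H$ maps into $\Gamma$ and is a full cycle in every coordinate. So each coordinate projection of $\Gamma$ is a normal subgroup of $\operatorname{Mon}(h)$ containing a full cycle.

Suppose $W=\operatorname{soc}\operatorname{Mon}(h)$ is abelian. Then $W$ is an $H$-module, and $\Gamma\cap W^n$ is a $G$-submodule of $W^n=\operatorname{Ind}_H^GW$. This submodule contains a nontrivial power of the image of $\sigma_H$. **Hence $\Gamma$ is full whenever $\operatorname{Ind}_H^GW$ is irreducible.** When applying §3 we extend scalars to $\overline{\mathbb F}_p$.

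**Proposition 3.** *Let $\operatorname{Mon}(h)=S_4$ and $W=V_4$. Then $I(W)=H$, and so $\Gamma$ is full, unless $b\circ h$ has a Ritt move for some indecomposable right factor $b$ of $g$.*

*Proof.* Let $\rho:H\to S_3=\mathrm{GL}(W)$ be the action, and let $N$ be the core of $H$. Since $\rho(\sigma_H)$ is a transposition, $W$ is regular and $\rho(N)=S_3$.

Suppose $I(W)$ contains a minimal overgroup $K$ of $H$, corresponding to $b$ of degree $m$. Conjugation on $N/(N\cap\ker\rho)\cong S_3$ extends $\rho$ to $\tilde\rho:K\to\operatorname{Aut}(S_3)=S_3$. Let $\tilde\rho$ have $\alpha$ finite branch points of order $2$ and $\beta$ of order $3$. Since $\tilde\rho(\sigma_K)^m$ is a transposition, $m$ and $\alpha$ are odd. By surjectivity, $(\alpha,\beta)\ne(1,0)$.

The finite branch cycles of $h$ are three transpositions, or a transposition and a $3$-cycle. So the corresponding numbers for $\rho$ are $(\alpha',\beta')=(3,0)$ or $(1,1)$.

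Consider a fibre of $b$ with exactly $j$ points of multiplicity not divisible by $e$. It contributes at least $(m-j)(1-1/e)$ to the total ramification $m-1$. Summing over the branch points of $\tilde\rho$ gives
$$m\left(\tfrac{\alpha}2+\tfrac{2\beta}3-1\right)\le\tfrac{\alpha'}2+\tfrac{2\beta'}3-1\le\tfrac12 .$$
As $m\ge3$, this forces $m=3$, $(\alpha,\beta)=(1,1)$ and $(\alpha',\beta')=(3,0)$. So $b$ is totally ramified over a finite point, and we may take $b=X^3$.

There are eight lifts of $\rho$ to $S_4$ that send the three nontrivial branch cycles to transpositions and the other generators to $1$. They form two $V_4$-conjugacy classes, one of which is intransitive. Since $\rho$ is $K$-stable, so is the unique transitive class.

This means that $\omega h=h\circ\mu$ with $\mu$ linear and $\omega=e^{2\pi i/3}$. As $h$ has no nontrivial deck transformation, $\mu$ has order $3$. Centering $\mu$ at $0$ gives $h=X(c+c'X^3)$, so $X^3\circ h$ has a Ritt move. ∎

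**Proposition 4.** *If $\operatorname{Mon}(h)$ is nonsolvable, then $\Gamma$ is full unless $b\circ h$ has a Ritt move for some indecomposable right factor $b$ of $g$.*

*Proof.* Let $S$ be the simple socle. The last term $\Lambda$ of the derived series of $\Gamma$ is subdirect in $S^n$. If $\Lambda\ne S^n$, two coordinate projections of $\Lambda$ have the same kernel. Having the same kernel is a $G$-invariant equivalence relation, so it holds throughout the $b$-blocks for some indecomposable right factor $b$.

The image of $\Lambda$ in $\operatorname{Mon}(b\circ h)$ is then a normal subgroup, and is a diagonal copy of $S$. Such a subgroup is not normalized by $S^{\deg b}$. So $\Gamma(b,h)$ is not full, and Theorem 0 gives a Ritt move. ∎

## 5. Testing irreducibility on right factors

**Theorem D.** *Let $H\le G$ correspond to a polynomial $g$. Let $W$ be an irreducible regular $H$-module over an algebraically closed field, with $\chi(W)\ge-1$. Suppose $\operatorname{Ind}_H^KW$ is irreducible for every minimal overgroup $K$ of $H$. Then $\operatorname{Ind}_H^GW$ is irreducible, unless $W$ is the quadratic character of some $\sqrt{x-a}$ and $g$ has a right factor $v$ with $v\circ(X^2+a)\sim T_8$.*

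*Proof.* Suppose $\operatorname{Ind}_H^GW$ is reducible. Replacing $g$ by a right factor, we may assume that $\operatorname{Ind}_H^KW$ is irreducible whenever $H\le K<G$.

**Step 1: reduction to length two.** Suppose two maximal subgroups of $G$ contain $H$. Their indices are coprime, so Lemma 1(2), applied to both, makes $\operatorname{Ind}_H^GW$ irreducible. Hence there is only one, $K$, and $K\ne H$.

Choose $H'\ge H$ maximal in $K$. The chain $H'<K<G$ corresponds to a composition $g_1\circ g_2$ of indecomposables. It has no Ritt move, since $K$ is the only subgroup strictly between $H'$ and $G$. Put
$$W'=\operatorname{Ind}_H^{H'}W,\qquad V=\operatorname{Ind}_{H'}^KW',\qquad \tau=\sigma_K,\qquad m=\deg g_2.$$
Let $N_0$ and $N$ be the cores of $H'$ and $K$.

By Lemma 1(3), $I(V)=G$. So the $N_0$-module $W'_\sigma$ shares a constituent with some $W'_k$, $k\in K$. By Lemma 1(1), $I(W')\not\le K$. Therefore $I(W')=G$.

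**Step 2: $W'|_{N_0}$ is irreducible.** Otherwise Lemma 2 gives $W'=\operatorname{Ind}_{H'\cap T}^{H'}S$. Then $V$ is induced from $\operatorname{Ind}_{H'\cap T}^{K\cap T}S$. This is a representation of $\pi_1(Y_{K\cap T})=\mathbb Z$ of dimension $m>1$, so it is reducible. That contradicts the irreducibility of $V$.

**Step 3: the exception.** Let $N'$ be generated by $N_0$ and the $G$-conjugates of $\tau$. Suppose $V|_{N'}$ is reducible, and apply Lemma 2.

Then $m=2$, $H'=H$, and $W$ is a character with $\chi(W)=0$. So $W$ is ramified at exactly one finite point $a$. The characteristic is not $2$, because $\tau$ has distinct eigenvalues on $V$ while $\tau^2$ is scalar.

Let $\eta$ be the quadratic character of $G$ with kernel $T$. Then $V\otimes\eta\cong V$, and $\eta|_H\ne1$ since $\eta(\sigma)=1$. As $V|_H=W\oplus W^\tau$, we get $W^\tau=W\eta\ne W$. Taking $g_2=X^2$, it follows that $a\ne0$, that $W$ is quadratic, and that $\eta|_H$ is ramified exactly at $\pm a$.

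So $Y_{H\cap T}\to Y_T$ is a map $\mathbb C^*\to\mathbb C^*$ commuting with the involutions $z\mapsto1/z$. Hence $g=\mu\circ T_n(2X/a)$ with $\mu$ linear. Uniqueness of $K$ forces $n=4$, and then $g\circ(X^2+a)\sim T_8$. This is the stated exception.

**Step 4: a projective representation.** Now assume that $V|_{N'}$ is irreducible. We derive a contradiction.

Write $V_B=V_x$ for the $g_2$-block $B=xK$. By Steps 1 and 2, $V_B|_{N_0}$ is a sum of $m$ copies of one irreducible module, so $\operatorname{End}_{N_0}(V_B)\cong M_m(F)$. Conjugation on this algebra defines
$$\rho_B:\ N/N_0=\Gamma(g_1,g_2)\longrightarrow \mathrm{PGL}_m(F).$$
Since $I(V)=G$, all $\rho_B$ are equivalent, and their class is $G$-stable.

The algebra contains $m$ orthogonal idempotents, which $N$ permutes as it permutes the points of $B$. The common kernel of the $\rho_B$ therefore fixes every block pointwise, so each $\rho_B$ is faithful. We have two further facts.

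- (a) The pointwise stabilizer of $B$ in $\Gamma(g_1,g_2)$ is abelian, since it maps into a diagonal torus.
- (b) The group $P=N'/N_0$ acts irreducibly through $\rho_B$. It is the normal closure of $\tau$ in $\operatorname{Mon}(g_1\circ g_2)$.

**Step 5: the four types of $g_2$.**

*Nonsolvable.* By Theorem 0, $\Gamma(g_1,g_2)$ is full. This contradicts (a).

*Group $S_4$.* By (a), the pointwise stabilizer of $B$ projects to an abelian normal subgroup of $S_4$ on every block, hence into $V_4$. So all coordinate maps $\Gamma(g_1,g_2)\to S_3$ factor through the action $S_4$ on $B$, and have the same kernel. Proposition 3 now gives a Ritt move, a contradiction.

*$g_2\sim X^q$.* By (Z), $P$ is cyclic. This contradicts (b).

*$g_2\sim T_q$, $q$ odd.* Here $P\le C_q^{\deg g_1}$ is elementary abelian. Its projective representation is faithful and irreducible of dimension $q$. So the commutator pairing $P\times P\to F^*$ is nondegenerate, and $|P|=q^2$. The pairing is $G$-invariant and $\sigma$ fixes $\tau$, so $\sigma$ acts unipotently on $P\cong\mathbb F_q^2$.

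The kernels of $P$ on the blocks are lines different from $\langle\tau\rangle$. They have trivial intersection, and they form a $G$-stable set that is a single $\langle\sigma\rangle$-orbit. They are therefore all $q$ lines other than $\langle\tau\rangle$. So $\langle\tau\rangle$ is normal and $P=\langle\tau\rangle$, a contradiction. ∎

## 6. Chebyshev inner factors and the proof of Theorem A

Let $h=T_p$ with $p$ odd. Then $H$ acts on $C_p$ by the character $\varepsilon$ of $\sqrt{x^2-4}$. We have $\chi(\varepsilon)=-1$ and $\varepsilon(\sigma_H)=1$.

For an indecomposable right factor $b$ with subgroup $K$, put $M_b=\operatorname{Ind}_H^K\varepsilon$. Let $\bar K$ be the image of $K$ on $M_b$, a group of signed permutation matrices. If $\operatorname{Mon}(b)$ is nonsolvable, let $\hat S$ be the last term of the derived series of $\bar K$. If $\operatorname{Mon}(b)=S_4$, let $\hat S=[\bar K,\bar K]$. The stabilizer $\hat S_1$ of the first coordinate line acts on that line by $\varepsilon$.

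**Proposition 5.** *If $\operatorname{Ind}_H^G\varepsilon$ is reducible over $\overline{\mathbb F}_p$, then $g$ has an indecomposable right factor $b$ satisfying one of:*

1. *$b=\mu\circ T_q$ with $\mu$ linear;*
2. *condition (P);*
3. *$p=3$, $\operatorname{Mon}(b)\cong\hat S$ is $M_{11}$ or $\mathrm{PSL}_3(3)$, $\bar K\le\{\pm1\}\times\hat S$, and $\varepsilon|_{\hat S_1}\ne1$.*

*Proof.* By Theorem D, some $M_b$ is reducible. Put $m=\deg b$, and let $N$ be the core of $H$ in $K$. By Lemma 1(3), $\varepsilon|_N$ is $K$-stable. So the only diagonal matrices in $\bar K$ are scalars $\pm1$. Also $\sigma_K^m=1$ in $\bar K$.

*Cyclic and dihedral $b$.* If $b\sim X^q$, then $\{\pm2\}$ is invariant under a rotation of order $q$. So $b=\mu\circ T_2$.

If $b\sim T_q$ with $q$ odd, then $Y_N=\mathbb C^*$, and $\varepsilon|_N$ is ramified at $0$, $2$ or $4$ of its points. This set is invariant under a free action of $C_q$, so it is empty. Thus $Y_N\to Y_H$ is branched at $\pm2$, which means $b=\mu\circ T_q$.

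In the remaining cases $\hat S$ is defined and permutes the coordinates transitively.

*The case $\varepsilon|_{\hat S_1}=1$.* Then $\hat S$ fixes a unique line pointwise, and $K$ acts on it by a quadratic character extending $\varepsilon$. Let this character be ramified at the finite points $t_1,\dots,t_j$. Then $\prod(b-t_i)$ is $X^2-4$ times a square. Counting ramification gives $m-1\ge(jm-2)/2$, so $j\le2$. If $j=2$, equality holds and $\operatorname{Mon}(b)$ is generated by two involutions, which is impossible. So $j=1$, which is (P).

*The case $\varepsilon|_{\hat S_1}\ne1$.* We go through Müller's list.

- **$S_4$.** If $-1\notin\hat S$, then $\hat S_1=C_3$ has no quadratic character. If $-1\in\hat S$, then $\bar K$ is a Schur cover of $S_4$. There the $4$-cycles lift to elements of order $8$, contradicting $\sigma_K^4=1$.

- **$A_m$ and $S_m$, $m\ge5$.** Here $\hat S_1$ is $A_{m-1}$ or its nonsplit double cover. Both are generated by elements of odd order, a contradiction.

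- **Socle $\mathrm{PSL}_2(q)$, with $q=5,7,9$ and $m=q+1$.** Here $\hat S$ is a quotient of $\mathrm{SL}_2(q)$, and $\varepsilon$ is the unique quadratic character of a Borel subgroup. So the signed basis vectors may be identified with $(\mathbb F_q^2\setminus0)/\mathbb F_q^{*2}$, on which nonsquare scalars act as $-1$.

  The $m$-cycle induced by $\sigma_K$ lies in $\mathrm{PGL}_2(q)$. It comes from some $s\in\mathbb F_{q^2}^*\subset \mathrm{GL}_2(q)$ generating $\mathbb F_{q^2}^*/\mathbb F_q^*$. This $s$ is a nonsquare, so its norm $s^m$ is a nonsquare and acts as $-1$.

  The diagonal matrix $\sigma_Ks^{-1}$ normalizes $\hat S$, and its commutators with $\hat S$ lie in $\{\pm1\}$. Since $\hat S$ is perfect, it centralizes $\hat S$, and so it is $\pm1$. Thus $\sigma_K^m=-1$, a contradiction.

- **The other groups.** These have odd degree, so $-1\notin\hat S$ by determinants, and $\hat S$ is the socle. In degrees $9,15,21,23,31$ the stabilizers are $2^3{:}7$, $2^3{:}\mathrm{PSL}_3(2)$, $2^4{:}A_5$, $M_{22}$, $2^4{:}\mathrm{PSL}_4(2)$. For $\mathrm{PSL}_2(11)$ the stabilizer is $A_5$. None of these has a quadratic character.

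This leaves $\mathrm{PSL}_3(2)$, $M_{11}$ and $\mathrm{PSL}_3(3)$, with $m=7,11,13$. Their nontrivial character degrees below $m$ are $\{3,6\}$, $\{10\}$ and $\{12\}$. The complex character induced from $\varepsilon$ has no trivial constituent, so it is irreducible.

This character has $p$-defect zero unless $p=3$ or $(\hat S,p)=(M_{11},5)$. It also stays irreducible for $(\mathrm{PSL}_3(2),3)$ and $(M_{11},5)$, by [JLPW]. Only case (3) remains. ∎

**Lemma 6.** *If (P) holds, then $\Gamma(b,T_p)$ is not full. If case (3) holds with $\mathrm{PSL}_3(3)$, then (S) holds.*

*Proof.* Work over $\mathbb F_p$. Consider the sets that contain one point from each $h$-block of $b\circ h$. They form an affine space under $M_b=C_p^m$, and $K$ acts affinely on it. Every finite local monodromy of $T_p$ has a fixed point, so every $\gamma_y$ fixes such a set.

Let $Q$ be a quotient of $M_b$ with $Q^K=0$ and $\chi(Q)=0$. By (F), $K$ has a fixed point in the corresponding quotient affine space. So the translation group $\Gamma(b,h)\cap M_b$ maps to zero in $Q$.

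Under (P), the character of $\sqrt{y-c}$ extends $\varepsilon$ to $K$. It is a one-dimensional quotient of this kind.

In the $\mathrm{PSL}_3(3)$ case, the point stabilizer has a unique quadratic character. So $\bar K\le \mathrm{GL}_3(3)$, and $M_b$ is the space of odd functions on $\mathbb F_3^3$. Filtering by polynomial degree $1,3,5$ gives nontrivial irreducible factors $Q^*,L,Q$ of dimensions $3,7,3$. Each has $\chi\le0$, and
$$-1=\chi(M_b)\le2\chi(Q)+\chi(L).$$
Hence $\chi(Q)=0$. So $\Gamma(b,h)$ is not large, and Theorem 0 gives (S). ∎

**Proof of Theorem A.** *Necessity.* Each of (R), (P), (S) makes $\Gamma(b,h)$ non-full. This follows from the group orders for (R) and (S), and from Lemma 6 for (P). If $g=u\circ b$, then $\Gamma(g,h)\le\Gamma(b,h)^{\deg u}$, so $\Gamma(g,h)$ is not full. For $h=T_p$, its intersection with $C_p^n$ has codimension at least $\deg u$. Together with sufficiency, this gives the last assertion of the theorem.

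*Sufficiency.* By Propositions 3–5 and Lemma 6, only case (3) with $\operatorname{Mon}(b)=M_{11}$ remains. There $[M_b,\hat S]=M_b$, so $M_b$ has no one-dimensional quotient. By Theorem 0, $\Gamma(b,h)$ is large, and hence it contains $M_b$.

Nontrivial elements of $M_{11}$ have index $4,6,8$ or $10$ on $11$ points. So $b$ has exactly two finite critical values, of different types. No nontrivial rotation preserves this configuration, so $b\not\sim X^sw(X^q)$ for any prime $q\nmid s$. Write $g=u\circ b$. By Proposition 4, $\operatorname{Mon}(g)\supseteq M_{11}^{\deg u}$.

Take the preimage in $\operatorname{Mon}(g\circ h)$ of the factor $M_{11}$ at one block. It acts solvably above all other blocks, so the last term $R$ of its derived series is supported above that block. Thus $R$ is a normal subgroup of $\operatorname{Mon}(b\circ h)$ mapping onto $\hat S$. It contains $[M_b,R]=M_b$. Conjugating by $G$ gives $C_3^n\le\Gamma(g,h)$. ∎

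## 7. Power maps and the proof of Theorem B

Let $h=X^p+a$, and let $\Omega_g$ be the splitting field of $g(X)-t$. Then $\Gamma=\Gamma(g,h)$ is a submodule of the permutation module $\mathbb F_p^n$. By Kummer theory, its annihilator consists of the vectors $(c_x)$ for which $\prod_x(x-a)^{c_x}$ is a $p$-th power in $\Omega_g$. Write $\Gamma_B$ for the projection of $\Gamma$ to a block $B$.

**Lemma 7.** *Let $g=u\circ b$ and let $B$ be a $b$-block. Suppose $R\le\operatorname{Mon}(g)$ stabilizes $B$ and centralizes the pointwise stabilizer of $B$. Then $\Gamma_B\supseteq[\Gamma(b,h),R]$. In particular, if $b=X^e$ and $a\ne0$, then $\Gamma_B\supseteq\operatorname{Aug}(\mathbb F_p^e)$.*

*Proof.* Lift $\delta\in\Gamma(b,h)$ and $x\in R$ to the stabilizer of $B$ in $\operatorname{Mon}(g\circ h)$. The commutator of the lifts lies in $\Gamma$ and projects to $[\delta,x]$.

For the last claim take $R=\langle\sigma_K\rangle$ and use (Z). Here $\Gamma(X^e,h)=\mathbb F_p^e$, since the polynomials $\zeta x-a$ are pairwise coprime. ∎

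**Lemma 8.** *Let $g=u\circ X^2\circ(X^2+c_2)\circ(X^2+c_1)$ and $h=X^2+c_0$, with $c_0c_1c_2\ne0$ and $c_0^2\ne-2c_1$. Then some element of $\Gamma$ is nonconstant on a block of size $8$.*

The excluded equation $c_0^2=-2c_1$ would make the last three quadratic factors of $g\circ h$ compose to a polynomial $\sim T_8$.

*Proof.* Suppose not. Then $z=(x-c_0)(x'-c_0)$ is a square in $\Omega_g$ for all roots $x,x'$ in such a block. By (Z), the involution $\tau$ that negates all roots is central. It therefore preserves both $E=\mathbb C(x,x')$ and $E(\sqrt z)$. So
$$z\,\tau(z)=(y-e)(y'-e)$$
is a square in $E$, where $y=x^2+c_1$, $y'=x'^2+c_1$ and $e=c_0^2+c_1$. Note that $E=\mathbb C(y,y')(\sqrt{y-c_1},\sqrt{y'-c_1})$.

First choose $y'=-y$. Kummer theory gives $e\in\{0,\pm c_1\}$, so $e=0$ by hypothesis.

Next choose $y'$ with $y^2+y'^2=-2c_2$. On this smooth conic, $yy'$ has a simple zero at each of the two points with $y=0$. At one of them $y'\ne c_1$, and there $E/\mathbb C(y,y')$ is unramified. So $yy'$ is not a square in $E$, a contradiction. ∎

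**Towers.** Suppose $g=u\circ v$, where $v$ is a composition of power maps of degree $p$. Let $D$ be a $v$-block and $s$ its cycle at infinity. The $s$-invariant subspaces of $\mathbb F_p^D$ are the spaces $U_k=\ker(s-1)^k$, of dimension $k$. Since $\operatorname{Mon}(v)$ is a $p$-group, it preserves this flag and acts trivially on each $U_k/U_{k-1}$.

In particular, $\Gamma_D=U_\delta$ for some $\delta$. For $e$ dividing $|D|$ we have $(s-1)^{|D|/e}=s^{|D|/e}-1$. Hence:

> **(T)** If $\Gamma$ is not constant on the blocks of size $e$ inside $D$, then $\delta>|D|/e$.

### Proof of Theorem B(1)

Write $g=u\circ b$ with $b=f_{r-1}$, and let $K$ be the corresponding subgroup. Put $\ell=\deg u$ and $A=\operatorname{Aug}(\mathbb F_p^m)$.

First, $\Gamma(b,h)\supseteq A$ for every ordinary pair $(b,h)$ with $h$ a power map. If $b$ is a power map, the kernel is all of $\mathbb F_p^m$, as in Lemma 7. Otherwise it has codimension at most $1$ by Theorem 0, and $A$ is the only invariant hyperplane of a nonregular primitive group.

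So assume $r\ge3$. By Ritt's theorem, $b'=f_{r-2}$ is the only indecomposable right factor of $u$, up to linear polynomials.

**Case $b=X^q$, $q\ne p$.** Over $\overline{\mathbb F}_p$ we have $A^\ell=\bigoplus_{\psi\ne1}\operatorname{Ind}_K^G\psi$, where $\psi$ runs over the characters of $C_q$. These summands are eigenspaces of $\sigma_K$. By Lemma 7, $\Gamma\otimes\overline{\mathbb F}_p$ meets each of them nontrivially. It suffices to show that they are irreducible.

As shown above, $\Gamma(b',b)$ contains the augmentation submodule, and is everything if $\deg b'=2$. So it separates the coordinates. By Lemma 1(3), $\psi$ induces irreducibly along $b'$. Since $\chi(\psi)=0$ and $T_8$ is excluded, Theorem D applies.

**Case $b$ not a power map.** By Theorem A, $\operatorname{Mon}(g)$ contains a copy $R$ of $\operatorname{soc}\operatorname{Mon}(b)$ supported on one block $B$. Lemma 7 and the action of $R$ on $\Gamma$ give
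$$\Gamma_B\supseteq[\Gamma(b,h),R],\qquad \Gamma\supseteq[\Gamma_B,R]^\ell. \tag{$*$}$$
We have $[\mathbb F_p^m,R]=A$. If $R$ is perfect or a $p'$-group, then $[A,R]=A$, and we are done.

There remain $b\sim T_p$, and $\operatorname{Mon}(b)=S_4$ with $p=2$. In both cases $\mathbb F_p^m$ is uniserial and $A/[A,R]\cong R$ as modules. By Propositions 3 and 5 and Lemma 6, $\operatorname{Ind}_K^G(A/[A,R])$ is irreducible.

We claim that $\Gamma_B\supseteq A$. For $T_p$, the group $D_p$ has no quotient $C_p$. So the norm $t-b(a)$ is not a $p$-th power in $\Omega_b$, and $\Gamma(b,h)=\mathbb F_p^m$. Now $(*)$ gives the claim.

For $S_4$, suppose instead that $\Gamma_B\subseteq[A,R]$. Let $N=\Gamma(u,b)$, and let $N_{(B)}$ be the subgroup of $N$ fixing $B$ pointwise. Lifting to $\operatorname{Mon}(g\circ h)$ and restricting above $B$ defines an $N$-equivariant homomorphism
$$N_{(B)}\to\mathbb F_2^4/[A,R].$$
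Commutators of lifts of $A$ with lifts of $N$ show that its image contains $A/[A,R]$. Thus the module $V_4$ at $B$ is an $N$-chief factor of $N_{(B)}$. But $N_{(B)}$ embeds in the product of the groups $S_4$ at the other blocks, whose modules $V_4$ are not isomorphic to it by Proposition 3. This contradiction proves the claim.

If $\Gamma_B=\mathbb F_p^m$, then $(*)$ finishes the proof. If $\Gamma_B=A$, then $\Gamma/[A,R]^\ell$ is a nonzero submodule of the irreducible module $\operatorname{Ind}_K^G(A/[A,R])$. So $\Gamma=A^\ell$.

**Sharpness.** Take $p=2$, $b=X^{m-1}(X-1)$ with $m\ge6$ even, and $a=(m-1)/m$. The discriminant of $b(X)-y$ is a constant times $y^{m-2}(y-b(a))$. So $\prod_{x\in B}(x-a)$ is a square in $\Omega_g$ for each block $B$, and $\Gamma\subseteq A^\ell$. ∎

### Proof of Theorem B(2)

Let $f_{j+1},\dots,f_r$ be the longest final string of power maps of degree $p$. Put
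$$u=f_1\circ\dots\circ f_j,\qquad v=f_{j+1}\circ\dots\circ f_{r-1},\qquad \ell=\deg u,\qquad C=\Gamma(u,f_{j+1}).$$
Then $\dim C\ge\ell/2$, by part (1) or trivially if $j=0$. So we may assume $\deg v>1$. We use the notation for towers, with $n=\ell|D|$.

**Case $p$ odd or $|D|\ge8$.** Here $\delta-1\ge|D|/8$. For $p=2$ this follows from Lemma 8 and (T). For odd $p$, Lemma 7 shows that $(s^{|D|/p}-1)^{p-2}$ does not kill $\Gamma_D$, so $\delta>(p-2)|D|/p$.

Choose $k\in\{\delta-1,\delta\}$ with $k\ge2$ and $k\not\equiv1\pmod p$. Then $k-1\ge(\delta-1)/2$.

Let $\theta:\operatorname{Mon}(v)\to\operatorname{Mon}(f_{j+1})=\mathbb F_p$ be the quotient map, with $\theta(s)=1$. The space $U_{pi}=\ker(s^p-1)^i$ is the sum of the $i$-th terms of the flags of the $p$ maximal sub-blocks. So $\ker\theta$ acts trivially on $U_{pi}/U_{pi-p}$. By the choice of $k$, every $\nu\in\operatorname{Mon}(v)$ therefore acts on $U_k/U_{k-2}$ as $1+\theta(\nu)(s-1)$.

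Identify the $v$-blocks with each other using $\sigma$, and identify $U_i/U_{i-1}$ with $U_1=\mathbb F_p$ using $(s-1)^{i-1}$. Let $E_i\le\mathbb F_p^\ell$ be the image of $\Gamma\cap U_i^\ell$.

Applying $\sigma^\ell-1$ gives $E_i\subseteq E_{i-1}$ for $i\ge2$. In particular, $E_k\ne0$. Applying $\nu-1$ for $\nu\in\Gamma(u,v)$ shows that $E_{k-1}$ contains all coordinatewise products of vectors of $C$ with vectors of $E_k$.

The space $E_k$ is invariant under a transitive group. Over $\overline{\mathbb F}_p$ it therefore contains a vector with no zero coordinate. Thus $\dim E_{k-1}\ge\dim C$, and
$$\dim\Gamma=\sum_i\dim E_i\ge(k-1)\dim C\ge\frac{|D|}{16}\cdot\frac\ell2=\frac n{32}.$$

**Case $p=2$ and $|D|\in\{2,4\}$.** It suffices to apply the following inequality once or twice:
$$\dim\Gamma(w\circ X^2,X^2+a)\ge\tfrac12\dim\Gamma(w,X^2)\qquad(a\ne0).$$
To prove it, let $J$ be the kernel of $\operatorname{Mon}(w\circ X^2\circ(X^2+a))\to\operatorname{Mon}(w)$. It lies in a product of dihedral groups of order $8$. Let $Z$ be its intersection with the product of their centres, so that $Z\le\Gamma(w\circ X^2,X^2+a)$.

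Let $\alpha,\beta:J\to\mathbb F_2^{\deg w}$ record the actions on $\sqrt y$ and $\sqrt{y-a^2}$, as $y$ runs over the roots of $w(X)-t$. A coordinate of $\nu\in J$ has order $4$ exactly when both characters equal $1$ there. So $\nu^2\in Z$ is the coordinatewise product $\alpha(\nu)\beta(\nu)$.

Inertia at infinity gives $\tau\in J$ with $\alpha(\tau)=\beta(\tau)=(1,\dots,1)$. Adding the squares of $\nu\tau$, $\nu$ and $\tau$ gives $(\alpha+\beta)(\nu)\in Z$. Also $\alpha(\nu)\in Z$ for $\nu\in\ker(\alpha+\beta)$. Hence $\dim\alpha(J)\le2\dim Z$. Since $\alpha(J)=\Gamma(w,X^2)$, the inequality follows. ∎

### Proof of Theorem B(3)

Let $y$ be a root of $(f_1\circ\dots\circ f_i)(X)-t$. Then $y-a_i$ is a constant times the product of the $x-a$ over the block above $y$. A Ritt move for $f_i\circ(X^p+a_i)$ gives a nontrivial relation among the $y-a_i$ modulo $p$-th powers. It therefore gives one among the $x-a$, and $\Gamma\ne\mathbb F_p^n$.

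Conversely, if there is no such move, all pairs $(f_i,X^p+a_i)$ are ordinary, because $p\ge5$. Write $g=u\circ b$ with $b=f_{r-1}$. By Müller's list, $\operatorname{Mon}(b)$ has no composition factor $C_p$, so neither has $\operatorname{Gal}(\Omega_g/\Omega_u)$. Summing over blocks therefore maps $\Gamma$ onto $\Gamma(u,X^p+b(a))$, which is $\mathbb F_p^{\deg u}$ by induction. By part (1), $\Gamma$ contains the kernel of the summation map. ∎

## 8. Proof of Theorem C

If $f$ is conjugate to $X^d$ or $\pm T_d$, then $|\operatorname{Mon}(f^n)|\le2d^n$. Assume it is not. It suffices to find a left factor $w\circ h$ of an iterate and $c>0$ such that
$$\log|\Gamma(f^n\circ w,h)|\ge c\,d^n\quad\text{for all }n\ge1.$$

Call $v$ a *factor* if $f^e=u\circ v\circ u'$ for some $e,u,u'$. We need two facts.

**(I) For each $m$, every factor of sufficiently large degree has the form $v_1\circ f^m\circ v_2$.**

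By [ZM, Theorem 1.4], there is $\kappa=\kappa(d)$ such that every right factor of an iterate has the form $S\circ f^j$, with $S$ a right factor of $f^\kappa$. Write $u'=S\circ f^j$, $v\circ u'=S'\circ f^{j'}$ and $f^\kappa=R\circ S$. If $\deg v\ge d^{2\kappa+m}$, then $j'-j\ge\kappa+m$. Cancelling $u'$ gives $v=S'\circ f^{j'-j-\kappa}\circ R$.

**(II) Factors $\sim T_e$ have bounded degree.**

Composition factors of Chebyshev polynomials are equivalent to Chebyshev polynomials. So if (II) fails, (I) gives $f^m\sim T_{d^m}$ for all $m$. The sets of critical values of $f^m$ increase with $m$. For $m\ge2$ they therefore form a fixed pair, which we conjugate to $\{\pm2\}$. Then $f^m=\pm T_{d^m}\circ\mu_m$ with $\mu_m$ linear.

All critical points of $f^{2m}$ are simple. So $\pm2$ are the two noncritical points of $f^m$ above $\{\pm2\}$, and $\mu_m=\pm X$. Thus $f^m=\pm T_{d^m}$ for all $m\ge2$, which gives $f=\pm T_d$, a contradiction.

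**Case 1: some indecomposable factor has group $S_4$ or a nonsolvable group.** Consider all expressions $f^j=w\circ h\circ v\circ w'$ with $h$ of this kind and $\deg v$ coprime to $\deg h$. By (I), we can choose one with $\deg v$ maximal.

Let $b$ be an indecomposable right factor of $f^n\circ w$. A Ritt move $b\circ h=h'\circ b'$ would replace $v$ by $b'\circ v$, contradicting maximality. By Theorem A, $\Gamma(f^n\circ w,h)$ is full for all $n$.

**Case 2: Case 1 fails, but some factor is $\sim T_p$ with $p$ an odd prime.** By (II), we can choose $f^j=w\circ T_e\circ w'$ with $e$ maximal subject to having an odd prime divisor $p$. Put $h=T_p$.

If $\Gamma(f^n\circ w,h)$ were not full, Proposition 5 would give a right factor $\mu\circ T_q$ of $f^n\circ w$. (A polynomial satisfying (P) has even degree, so here it would be $\mu\circ T_2$.) Then $T_{qe}$ would be a factor, contradicting maximality.

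**Case 3: all indecomposable factors are power maps.** Repeat a complete decomposition of $f$ periodically. Cut it wherever the critical value of a map differs from the critical point of its left neighbour. There is a cut, since $f$ is not conjugate to $X^d$. We obtain a periodic sequence of pieces $v_i\sim X^{e_i}$, with $v_i$ to the left of $v_{i+1}$.

*(a) Suppose there are distinct primes $q\mid e_i$ and $p\mid e_{i+1}$, with $q$ odd.* Then the iterates have left factors $u\circ X^{e_i}\circ(X^p+a)$, where $a\ne0$ and $u=f^n\circ u_0$ ends at a cut.

The rotations preserving $u$ form a finite group. So all indecomposable right factors of $u$ have the same critical point, and it is nonzero because of the cut.

Let $K$ correspond to $u$, and let $\psi:K\to\operatorname{Mon}(X^{e_i})\to\overline{\mathbb F}_p^{\,*}$ have order $q$. Its only finite ramification point is $0$. Its conjugates along any indecomposable right factor of $u$ are ramified at distinct points, so they are distinct. By Lemma 1(3) and Theorem D, $\operatorname{Ind}_K^G\psi$ is irreducible. The exception in Theorem D does not arise, since $q$ is odd.

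Put $\Gamma=\Gamma(u\circ X^{e_i},X^p+a)$. By Lemma 7, $\Gamma\otimes\overline{\mathbb F}_p$ has nonzero image in this quotient of the permutation module. So $\dim\Gamma\ge\deg u$.

*(b) Otherwise,* periodicity shows that all $e_i$ are powers of one prime $p$. By (T), with $D$ the whole fibre, it suffices to find $w\circ h$ such that $\Gamma(f^n\circ w,h)$ is nonconstant on blocks of a size independent of $n$.

If some $e_i\ge3$, Lemma 7 provides this. If all $e_i=2$, each iterate is equivalent to
$$X^2\circ(X^2+c_k)\circ\dots\circ(X^2+c_0),\qquad c_i\ne0.$$
If $c_i^2=-2c_{i+1}$ always held, rescaling would make all $c_i=-2$, contradicting (II). So Lemma 8 applies at some position. ∎
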